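\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\YH}{{\rm Y}_{d,n}(q)}
\newcommand{\FTL}{{\rm FTL}_{d,n}(q)}
\newcommand{\CTL}{{\rm CTL}_{d,n}(q)}
\newcommand{\TL}{{\rm TL}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Comp}{{\rm Comp}_d(n)}
\newcommand{\Col}{{\rm Col}}

\title{An elementary proof of the isomorphism theorem for the Framisation of the Temperley--Lieb algebra}
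\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Temperley--Lieb algebra, Yokonuma--Hecke algebra, framisation}
\subjclass[2020]{20C08, 05E10, 16S50}

\begin{document}

\begin{abstract}
Chlouveraki and Pouchin proved that, over $\C[q,q^{-1}]$, the Framisation of the Temperley--Lieb algebra splits into matrix algebras with entries in tensor products of Temperley--Lieb algebras. We give a short proof of this theorem that uses only the defining relations. It needs no basis theorem, no Coxeter group theory and no square root of $q$, and it proves the corresponding theorem for the Yokonuma--Hecke algebra on the way. We then recover a basis and the irreducible representations, and we treat the Complex Reflection Temperley--Lieb algebra by the same argument.
\end{abstract}

\maketitle

\section{Introduction}

The Temperley--Lieb algebra comes from statistical mechanics \cite{TL}. Through the work of Jones \cite{Jo1,Jo2}, it is also known as the quotient of the Iwahori--Hecke algebra of type $A$ that gives rise to the Jones polynomial. The Yokonuma--Hecke algebra $\YH$ \cite{Yo,Ju} plays the role of the Iwahori--Hecke algebra for framed braids. Its quotient $\FTL$, the Framisation of the Temperley--Lieb algebra, was defined by Goundaroulis, Juyumaya, Kontogeorgis and Lambropoulou \cite{GJKL}.

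The structure of this quotient was determined by Chlouveraki and Pouchin \cite[Theorem 4.7]{CP}, who constructed an isomorphism of $\C[q,q^{-1}]$-algebras
$$\FTL \;\cong \bigoplus_{\mu_1+\cdots+\mu_d=n} \Mat_{m_\mu}\bigl(\TL_{\mu_1}(q)\otimes\cdots\otimes\TL_{\mu_d}(q)\bigr),
\qquad m_\mu=\frac{n!}{\mu_1!\cdots\mu_d!}\,.$$
Their starting point is the analogous theorem for $\YH$, due to Lusztig \cite[\S 34]{Lu}, in the form given by Jacon and Poulain d'Andecy \cite{JP}. In that form the isomorphism is defined on Juyumaya's basis \cite{Ju}, and its multiplicativity rests on a series of lemmas about distinguished coset representatives. Chlouveraki and Pouchin then remove $q^{1/2}$ by a conjugation, compute the image of the defining relation of $\FTL$ with Deodhar's lemma, and show that the isomorphism and its inverse both pass to the quotients. Other routes to theorems of this kind go through a faithful tensor representation and the modified Ariki--Koike algebra \cite{ER}, through quiver Hecke algebras \cite{Ro}, or through quantum Schur--Weyl duality \cite{LP}.

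In this paper, we show that none of these tools is needed. The proof occupies Section \ref{sec-iso} and quotes no other result. In Proposition \ref{prop-psi}, we write down matrices for the generators of $\YH$ and check the relations. In Proposition \ref{prop-corner}, we show that the corner of $\YH$ attached to a weakly increasing word is a quotient of a tensor product of Iwahori--Hecke algebras. Since any word can be sorted, the isomorphism for $\YH$ and its inverse follow at once (Theorem \ref{thm-Y}). The defining relation of $\FTL$ then becomes a diagonal matrix whose non-zero entries are exactly the defining relations of the Temperley--Lieb factors, and this gives the main result, Theorem \ref{thm-FTL}.

Several of the ingredients have appeared before. Up to normalisation, our matrices are those of Poulain d'Andecy \cite[\S 3.1]{Po} and of Poulain d'Andecy and Wagner \cite[Theorem 2.1]{PW}, where they are deduced from the isomorphism theorem. Checking the relations on them is akin to constructing the tensor representations of \cite{ER,LP}. The homomorphism into the corner is taken from \cite[\S 3.2]{JP}, and the reduction \eqref{reduction} is the usual one for Hecke algebras (compare \cite{Jo2,Ju}). Our way of passing to a quotient is the one used for cyclotomic quotients in \cite[\S 3.2]{Po}. What we add is the observation that Propositions \ref{prop-psi} and \ref{prop-corner} can be proved directly, and that together they replace both the basis theorem and the computations with coset representatives.

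In Section \ref{sec-cons}, we check that our isomorphism is the very map constructed in \cite{CP}, and we deduce the basis, the dimension formula and the classification of irreducible representations given there. The last section deals with the Complex Reflection Temperley--Lieb algebra.

\section{The Temperley--Lieb algebra and its framisation}

In this section, we fix notation. Throughout, $d$ and $n$ are positive integers, $q$ is an indeterminate, and algebras and tensor products are over $R:=\C[q,q^{-1}]$. We write $s_i$ for the transposition $(i,i+1)\in\Sym_n$.

\subsection{The algebras $\cH_n(q)$ and $\TL_n(q)$}
The \emph{Iwahori--Hecke algebra} $\cH_n(q)$ has generators $G_1,\ldots,G_{n-1}$ and relations
\begin{equation}\label{hecke}
G_iG_k=G_kG_i \ \ (|i-k|>1),\qquad G_iG_{i+1}G_i=G_{i+1}G_iG_{i+1},\qquad G_i^2=q+(q-1)G_i.
\end{equation}
Put
$$G_{i,i+1}:=1+G_i+G_{i+1}+G_iG_{i+1}+G_{i+1}G_i+G_iG_{i+1}G_i.$$
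The \emph{Temperley--Lieb algebra} $\TL_n(q)$ is the quotient of $\cH_n(q)$ by the relation $G_{1,2}=0$ if $n\geq3$, and is $\cH_n(q)$ itself otherwise. By convention, $\cH_0(q)=\TL_0(q)=R$.

\subsection{The algebras $\YH$ and $\FTL$}
The \emph{Yokonuma--Hecke algebra} $\YH$ has generators $g_1,\ldots,g_{n-1},t_1,\ldots,t_n$ and relations
\begin{align}
&t_jt_k=t_kt_j,\qquad t_j^d=1,\qquad t_jg_i=g_it_{s_i(j)},\label{framing}\\
&g_i^2=q+(q-1)e_ig_i,\qquad\text{where }\ e_i:=\textstyle\frac1d\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s},\label{quadr}\\
&g_ig_k=g_kg_i\qquad (|i-k|>1),\label{far}\\
&g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}.\label{braid}
\end{align}
Since $e_i$ commutes with $g_i$, the generator $g_i$ has inverse $q^{-1}(g_i-(q-1)e_i)$. Put
$$g_{1,2}:=1+g_1+g_2+g_1g_2+g_2g_1+g_1g_2g_1.$$
The \emph{Framisation of the Temperley--Lieb algebra} is $\FTL:=\YH/I_{d,n}$. Here $I_{d,n}$ is the two-sided ideal generated by $e_1e_2\,g_{1,2}$ if $n\geq 3$, and is zero otherwise.

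\section{An isomorphism theorem for the Framisation of the Temperley--Lieb algebra}\label{sec-iso}

\subsection{Compositions and colourings}
A \emph{colouring} is a word $\ba=(a_1,\ldots,a_n)$ with letters, or \emph{colours}, in $\{1,\ldots,d\}$. The group $\Sym_n$ acts on colourings by $(w\ba)_{w(i)}=a_i$. Let $\xi_1,\ldots,\xi_d$ be the $d$-th roots of unity, in any order. The elements
$$E_\ba:=\prod_{j=1}^n\Bigl(\frac1d\sum_{s=0}^{d-1}\xi_{a_j}^s\,t_j^{-s}\Bigr)$$
are orthogonal idempotents with sum $1$, and \eqref{framing} gives
\begin{equation}\label{idem}
t_jE_\ba=E_\ba t_j=\xi_{a_j}E_\ba,\qquad g_iE_\ba=E_{s_i\ba}\,g_i,\qquad e_i=\sum_{\ba\,:\,a_i=a_{i+1}}E_\ba.
\end{equation}

Let $\Comp$ be the set of $d$-tuples $\mu=(\mu_1,\ldots,\mu_d)$ of non-negative integers with sum $n$. For $\mu\in\Comp$, let $\Col(\mu)$ be the set of colourings in which each colour $c$ occurs $\mu_c$ times. This is an $\Sym_n$-orbit of size $m_\mu$, so the elements $E_\mu:=\sum_{\ba\in\Col(\mu)}E_\ba$ are central orthogonal idempotents with sum $1$. We denote by $\ba^\mu$ the weakly increasing word in $\Col(\mu)$, and we set
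$$p_c:=\mu_1+\cdots+\mu_{c-1}+1,\qquad J^\mu:=\{\,j\mid a^\mu_j=a^\mu_{j+1}\,\}.$$
Thus the letters $c$ of $\ba^\mu$ fill $\mu_c$ consecutive places, starting from $p_c$. We also set
$$\cH^\mu(q):=\cH_{\mu_1}(q)\otimes\cdots\otimes\cH_{\mu_d}(q),\qquad
\TL^\mu(q):=\TL_{\mu_1}(q)\otimes\cdots\otimes\TL_{\mu_d}(q),$$
and we number the generators of the $c$-th factor $G_{p_c},\ldots,G_{p_c+\mu_c-2}$. Then $\cH^\mu(q)$ is presented by the generators $G_j$, $j\in J^\mu$, and those relations \eqref{hecke} that involve only them. Moreover, $\TL^\mu(q)=\cH^\mu(q)/I^\mu$, where $I^\mu$ is the ideal generated by the elements $G_{p_c,p_c+1}$ with $\mu_c\geq3$.

Rows and columns of $m_\mu\times m_\mu$ matrices will be indexed by $\Col(\mu)$. We write $M_{\ba,\bb}$ for the matrix units, and
$$\mathcal{M}:=\bigoplus_{\mu\in\Comp}\Mat_{m_\mu}(\cH^\mu(q)).$$

\subsection{From $\YH$ to Iwahori--Hecke}
For $\ba\in\Col(\mu)$, let
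$$r_\ba(i):=p_{a_i}+\#\{\,k<i\mid a_k=a_i\,\}.$$
This is the place reached by the $i$-th letter when $\ba$ is sorted without reordering equal letters, so $r_\ba$ is a permutation. If $a_i=a_{i+1}$, then $r_\ba(i+1)=r_\ba(i)+1$ and $r_\ba(i)\in J^\mu$. We define the \emph{weight} of exchanging the letters in places $i$ and $i+1$ to be
\begin{equation}\label{weight}
X_i(\ba):=\left\{\begin{array}{cl}
1&\text{if } a_i>a_{i+1};\\
q&\text{if } a_i<a_{i+1};\\
G_{r_\ba(i)}&\text{if } a_i=a_{i+1}.
\end{array}\right.
\end{equation}

\begin{prop}\label{prop-psi}
There is an algebra homomorphism $\Psi:\YH\to\mathcal{M}$ such that
$$\Psi(t_j)=\sum_\ba\xi_{a_j}M_{\ba,\ba},\qquad \Psi(g_i)=\sum_\ba X_i(\ba)\,M_{s_i\ba,\ba},$$
where $\ba$ runs over all colourings. It satisfies $\Psi(E_\ba)=M_{\ba,\ba}$.
\end{prop}

\begin{proof}
Substituting the diagonal matrices $\Psi(t_j)$ in the formula for $E_\ba$ gives $M_{\ba,\ba}$. Substituting them in $e_i$ gives the sum of the $M_{\ba,\ba}$ with $a_i=a_{i+1}$. The relations \eqref{framing} are clear, and we check the others on the column $\ba$. A product of matrices $\Psi(g_i)$ has only one non-zero entry in this column. It is found by performing the corresponding exchanges on $\ba$ and multiplying their weights.

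\smallskip\noindent\emph{Relation \eqref{quadr}.}
If $a_i\neq a_{i+1}$, it reads $X_i(s_i\ba)X_i(\ba)=q$, which is true. If $a_i=a_{i+1}$, it is the quadratic relation for $G_{r_\ba(i)}$.

\smallskip\noindent\emph{Relation \eqref{far}.}
For $|i-k|>1$, we have $X_i(s_k\ba)=X_i(\ba)$ and $X_k(s_i\ba)=X_k(\ba)$, so we need these two weights to commute. If neither is a scalar, they are $G_r$ and $G_{r'}$, where $\{r,r+1\}=r_\ba(\{i,i+1\})$ and $\{r',r'+1\}=r_\ba(\{k,k+1\})$. These sets are disjoint, so $|r-r'|>1$.

\smallskip\noindent\emph{Relation \eqref{braid}.}
Write $xyz$ for the letters of $\ba$ in places $i,i+1,i+2$. If $x=y=z$, we get the braid relation for $G_r$ and $G_{r+1}$, where $r=r_\ba(i)$. Otherwise, compare the two sequences of exchanges
$$xyz\to yxz\to yzx\to zyx\qquad\text{and}\qquad xyz\to xzy\to zxy\to zyx.$$
In both, each of the pairs $xy$, $xz$, $yz$ is exchanged exactly once, starting from this order. A pair of different colours therefore contributes the same scalar to both sides. At most one pair has equal colours, say $c$. As the third letter is not $c$, this pair contributes to both sides the same generator $G_r$, with $r=p_c+\#\{k<i\mid a_k=c\}$.
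\end{proof}

\begin{exmp}
Take $d=2$, $n=3$ and $\mu=(2,1)$, and order $\Col(\mu)$ as $112$, $121$, $211$. In the summand $\Mat_3(\cH^\mu(q))$, we have
$$g_1\mapsto\begin{pmatrix}G_1&0&0\\0&0&1\\0&q&0\end{pmatrix},\qquad
g_2\mapsto\begin{pmatrix}0&1&0\\q&0&0\\0&0&G_1\end{pmatrix},\qquad
g_1g_2g_1=g_2g_1g_2\mapsto G_1\begin{pmatrix}0&0&1\\0&q&0\\q^2&0&0\end{pmatrix}.$$
\end{exmp}

\subsection{From Iwahori--Hecke to $\YH$}
Let $\mu\in\Comp$ and $\eps:=E_{\ba^\mu}$. For $j\in J^\mu$, Equation \eqref{idem} shows that $g_j$ commutes with $\eps$ and that $e_j\eps=\eps$. Hence the elements $g_j\eps$ satisfy \eqref{hecke} in the corner algebra $\eps\YH\eps$, whose unit is $\eps$. We obtain an algebra homomorphism
$$\iota_\mu:\cH^\mu(q)\to\eps\YH\eps,\qquad G_j\mapsto g_j\eps.$$
Since $X_j(\ba^\mu)=G_j$ for $j\in J^\mu$, we have
\begin{equation}\label{section}
\Psi(\iota_\mu(h))=h\,M_{\ba^\mu,\ba^\mu}\qquad\text{for all } h\in\cH^\mu(q).
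\end{equation}

\begin{prop}\label{prop-corner}
The homomorphism $\iota_\mu$ is surjective.
\end{prop}

\begin{proof}
For $1\leq m\leq n$, let $A_m$ be the subalgebra of $\YH$ generated by $t_1,\ldots,t_n$ and $g_1,\ldots,g_{m-1}$. We show by induction on $m$ that $\eps A_m\eps$ lies in the image of $\iota_\mu$; the case $m=n$ is the proposition. To start, $\eps A_1\eps=R\eps$.

Let $m\geq2$. Set $\gamma_k:=g_{m-1}g_{m-2}\cdots g_k$ for $1\leq k<m$, and $\gamma_m:=1$. The defining relations give $\gamma_kA_1=A_1\gamma_k$ and, for $1\leq i<m$,
$$\gamma_k\,g_i=\left\{\begin{array}{ll}
g_i\,\gamma_k&\text{if } i<k-1;\\
\gamma_{k-1}&\text{if } i=k-1;\\
q\,\gamma_{k+1}+(q-1)\,\gamma_k\,e_k&\text{if } i=k;\\
g_{i-1}\,\gamma_k&\text{if } i>k.
\end{array}\right.$$
So $\sum_kA_{m-1}\gamma_k$ is a right ideal of $A_m$. It contains $1$, whence
\begin{equation}\label{reduction}
A_m=\sum_{k=1}^mA_{m-1}\gamma_k.
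\end{equation}

It remains to consider $z=\eps y\gamma_k\eps$ with $y\in A_{m-1}$. Since $t_m$ commutes with $y$ and $t_m\gamma_k=\gamma_kt_k$, we have $t_mz=zt_k$, that is, $\xi_{a^\mu_m}z=\xi_{a^\mu_k}z$. Thus $z=0$ unless $a^\mu_k=a^\mu_m$. In the latter case, all of $k,\ldots,m-1$ belong to $J^\mu$, because $\ba^\mu$ is weakly increasing. Then $\gamma_k$ commutes with $\eps$, and
$$z=(\eps y\eps)\,\iota_\mu(G_{m-1}\cdots G_k)$$
lies in the image of $\iota_\mu$ by the induction hypothesis.
\end{proof}

\subsection{An isomorphism theorem for the Yokonuma--Hecke algebra $\YH$}
Any $\ba\in\Col(\mu)$ can be turned into $\ba^\mu$ by repeatedly exchanging two adjacent letters of which the left one is larger. Choose one such sequence of exchanges $s_{i_1},\ldots,s_{i_l}$, and set $v_\ba:=g_{i_l}\cdots g_{i_1}$. This element is invertible. All the exchanges have weight $1$, so
\begin{equation}\label{sort}
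v_\ba E_\ba=E_{\ba^\mu}v_\ba\qquad\text{and}\qquad\Psi(v_\ba)\,M_{\ba,\ba}=M_{\ba^\mu,\ba}.
\end{equation}
We define an $R$-linear map $\Phi:\mathcal{M}\to\YH$ by
$$\Phi(h\,M_{\ba,\bb}):=v_\ba^{-1}\,\iota_\mu(h)\,v_\bb\qquad\text{for } h\in\cH^\mu(q)\text{ and }\ba,\bb\in\Col(\mu).$$

\begin{thm}\label{thm-Y}
The map $\Psi:\YH\to\mathcal{M}$ is an isomorphism of $R$-algebras, and $\Phi$ is its inverse.
\end{thm}

\begin{proof}
Let $\ba,\bb\in\Col(\mu)$ and $\eps=E_{\ba^\mu}$. By \eqref{sort}, we have $\Psi(\eps v_\bb)=M_{\ba^\mu,\bb}$ and $\Psi(v_\ba^{-1}\eps)=M_{\ba,\ba^\mu}$. Together with \eqref{section}, this gives $\Psi\circ\Phi={\rm id}$. By Proposition \ref{prop-corner}, the image of $\Phi$ contains
$$v_\ba^{-1}\,\eps\YH\eps\,v_\bb=E_\ba\YH E_\bb.$$
These submodules span $\YH=\bigoplus_\mu E_\mu\YH E_\mu$, so $\Phi$ is surjective. Hence $\Phi$ is bijective, with inverse $\Psi$.
\end{proof}

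In particular, $\Phi$ is multiplicative and does not depend on the choices made.

\subsection{An isomorphism theorem for the Framisation of the Temperley--Lieb algebra $\FTL$}
We can now prove the theorem of Chlouveraki and Pouchin.

\begin{thm}\label{thm-FTL}
The maps $\Psi$ and $\Phi$ induce mutually inverse isomorphisms of $\C[q,q^{-1}]$-algebras
$$\psi:\FTL\to\bigoplus_{\mu\in\Comp}\Mat_{m_\mu}(\TL^\mu(q)),\qquad
\phi:\bigoplus_{\mu\in\Comp}\Mat_{m_\mu}(\TL^\mu(q))\to\FTL.$$
For each $\mu\in\Comp$, they identify $E_\mu\FTL$ with $\Mat_{m_\mu}(\TL^\mu(q))$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-Y}, and since $\Psi(E_\mu)$ is the unit of the summand indexed by $\mu$, it suffices to show that $\Psi(I_{d,n})=\bigoplus_\mu\Mat_{m_\mu}(I^\mu)$. Both sides vanish if $n\leq2$, so let $n\geq3$.

By \eqref{idem}, $e_1e_2$ is the sum of the $E_\ba$ with $a_1=a_2=a_3$. If $\ba\in\Col(\mu)$ begins with three letters $c$, then $s_1$ and $s_2$ fix $\ba$, and we have $X_1(\ba)=G_{p_c}$ and $X_2(\ba)=G_{p_c+1}$. Therefore
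\begin{equation}\label{key}
\Psi(E_\ba\,g_{1,2})=G_{p_c,p_c+1}\,M_{\ba,\ba}.
\end{equation}
Such an $\ba$ exists if and only if $\mu_c\geq3$. So the $\mu$-component of $\Psi(e_1e_2\,g_{1,2})$ is a diagonal matrix, and its entries, apart from zeros, are exactly the generators of $I^\mu$. Multiplying by matrix units, we see that the two-sided ideal generated by a matrix consists of all matrices over the ideal generated by its entries. The result follows.
\end{proof}

\begin{rem}
Apart from $q$, we have only inverted $d$ and the differences $\xi_c-\xi_{c'}$ for $c\neq c'$. If $\zeta$ is a primitive $d$-th root of unity, then $\prod_{s=1}^{d-1}(1-\zeta^s)=d$. Hence this section remains valid, word for word, over $\Z[\frac1d,\zeta][q,q^{-1}]$.
\end{rem}

\section{Closed formulas, a basis and the irreducible representations}\label{sec-cons}

In this section, we compare our maps with those of \cite{CP} and recover the other results on $\FTL$ obtained there. Only now do we appeal to classical facts on $\Sym_n$, $\cH_n(q)$ and $\TL_n(q)$.

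\subsection{Closed formulas for $\Psi$ and $\Phi$}
Let $\ell$ be the length function of $\Sym_n$, and let $\Sym_\mu$ be the stabiliser of $\ba^\mu$. By Matsumoto's lemma \cite[\S 1.2]{GP}, the products $g_w$ (for $w\in\Sym_n$) and $G_x$ (for $x\in\Sym_\mu$) taken along a reduced expression do not depend on that expression.

\begin{prop}\label{prop-closed}
Let $\ba\in\Col(\mu)$ and $w\in\Sym_n$. Set $\bb:=w\ba$ and $x:=r_\bb\,w\,r_\ba^{-1}\in\Sym_\mu$, and let $N$ be the number of pairs $i<j$ with $w(i)>w(j)$ and $a_i<a_j$. Then
$$\Psi(g_wE_\ba)=q^N\,G_x\,M_{\bb,\ba}\qquad\text{and}\qquad\Phi(G_x\,M_{\bb,\ba})=q^{-N}g_wE_\ba.$$
\end{prop}

\begin{proof}
Multiply the weights along a reduced expression of $w$. The letters starting in places $i<j$ are exchanged once if $w(i)>w(j)$, and never otherwise. So the scalar weights have product $q^N$. For any colouring $\bc$, the permutation $r_{s_i\bc}\,s_i\,r_\bc^{-1}$ equals $1$ if $c_i\neq c_{i+1}$, and equals $s_{r_\bc(i)}$ otherwise. By telescoping, the remaining weights spell out a word for $x$. Its length is the number of inversions of $w$ between letters of equal colour. As $r_\ba$ and $r_\bb$ preserve the order of equal letters, this is the number of inversions of $x$. The word is thus reduced, and its product is $G_x$.
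\end{proof}

\begin{rem}
The shortest permutation taking $\ba^\mu$ to $\ba$ is $\pi_\ba:=r_\ba^{-1}$, and $\ell(\pi_\ba)$ is the number of pairs $i<j$ with $a_i>a_j$. Let $N'$ be defined like $N$, but with $a_i>a_j$. Then $\ell(w)-\ell(x)=N+N'$ and $\ell(\pi_\bb)-\ell(\pi_\ba)=N-N'$, so
$$\Psi(E_\bb\,g_w)=q^{\frac12\left(\ell(w)-\ell(x)+\ell(\pi_\bb)-\ell(\pi_\ba)\right)}\,G_x\,M_{\bb,\ba},\qquad x=\pi_\bb^{-1}w\,\pi_\ba.$$
This is the formula that defines the isomorphism of \cite[Theorem 4.3]{CP}. Hence $\psi$ and $\phi$ are the maps $\psi_n$ and $\phi_n$ of \cite[Theorem 4.7]{CP}.
\end{rem}

\begin{rem}
The $G_x$ form a basis of $\cH^\mu(q)$ \cite[Theorem 4.4.6]{GP}, and $w\mapsto(\bb,x)$ is a bijection $\Sym_n\to\Col(\mu)\times\Sym_\mu$ for each $\ba\in\Col(\mu)$. So the $g_wE_\ba$ form a basis of $\YH$. In this way Juyumaya's basis theorem \cite{Ju} becomes a consequence of the isomorphism.
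\end{rem}

\subsection{A basis for $\FTL$}
The algebra $\TL_m(q)$ is free over $R$, and its rank is the Catalan number $C_m=\frac{1}{m+1}\binom{2m}{m}$ (see \cite{Jo1,Jo2}). Let $\mathcal{B}_m$ be a basis, for instance that of Jones. Theorem \ref{thm-FTL} gives \cite[Theorem 3.11 and Proposition 4.8]{CP}:

\begin{cor}
The elements $\phi\bigl((h_1\otimes\cdots\otimes h_d)\,M_{\ba,\bb}\bigr)$, with $\mu\in\Comp$, $h_c\in\mathcal{B}_{\mu_c}$ and $\ba,\bb\in\Col(\mu)$, form an $R$-basis of $\FTL$. Their number is
$$\sum_{\mu\in\Comp}m_\mu^2\,C_{\mu_1}C_{\mu_2}\cdots C_{\mu_d}.$$
\end{cor}

\subsection{Irreducible representations of $\C(q)\FTL$}
Over $\C(q)$, the algebra $\cH_m(q)$ is split semisimple. Its irreducible representations $V_\lambda$ are indexed by the partitions $\lambda$ of $m$ and have bases indexed by standard tableaux \cite{Hoe}. The representation $V_\lambda$ factors through $\TL_m(q)$ exactly when $\lambda$ has at most two columns \cite{Jo2}.

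By Theorem \ref{thm-Y}, the irreducible representations of $\C(q)\YH$ are therefore the spaces of column vectors
$$V_{\blambda}:=\bigoplus_{\ba\in\Col(\mu)}V_{\lambda^{(1)}}\otimes\cdots\otimes V_{\lambda^{(d)}},$$
where $\blambda=(\lambda^{(1)},\ldots,\lambda^{(d)})$ runs over the $d$-partitions of $n$ and $\mu_c=|\lambda^{(c)}|$. A standard $d$-tableau of shape $\blambda$ amounts to a colouring, recording the component that contains each entry, together with $d$ standard tableaux. In the resulting basis, the three cases of \eqref{weight} are the three cases of the formulas in \cite[Theorem 3.7]{CP}, which go back to \cite{ChPo}. Theorem \ref{thm-FTL} now gives \cite[Theorem 3.10]{CP}:

\begin{cor}
The irreducible representations of $\C(q)\FTL$ are the $V_{\blambda}$ for which every component $\lambda^{(c)}$ has at most two columns.
\end{cor}

\section{An isomorphism theorem for the Complex Reflection Temperley--Lieb algebra}

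Order the roots of unity so that $\xi_1=1$, and put $T_1:=\frac1d\sum_{s=0}^{d-1}t_1^s$. The \emph{Complex Reflection Temperley--Lieb algebra} $\CTL$ of \cite{GJKL} is the quotient of $\YH$ by the relation $T_1e_1e_2\,g_{1,2}=0$ if $n\geq3$, and is $\YH$ itself otherwise. The following is \cite[Theorem 5.9]{CP}.

\begin{thm}
The maps $\Psi$ and $\Phi$ induce mutually inverse isomorphisms of $\C[q,q^{-1}]$-algebras between $\CTL$ and
$$\bigoplus_{\mu\in\Comp}\Mat_{m_\mu}\bigl(\TL_{\mu_1}(q)\otimes\cH_{\mu_2}(q)\otimes\cdots\otimes\cH_{\mu_d}(q)\bigr).$$
\end{thm}

\begin{proof}
For $n\leq2$, this is Theorem \ref{thm-Y}. For $n\geq3$, the element $T_1e_1e_2$ is the sum of the $E_\ba$ with $a_1=a_2=a_3=1$. By \eqref{key}, the entries of the $\mu$-component of $\Psi(T_1e_1e_2\,g_{1,2})$ generate the same ideal as $G_{1,2}$ if $\mu_1\geq3$, and are all zero otherwise. We conclude as for Theorem \ref{thm-FTL}.
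\end{proof}

\begin{thebibliography}{GJKL}

\bibitem[CP]{CP} M.~Chlouveraki, G.~Pouchin, \emph{Representation theory and an isomorphism theorem for the Framisation of the Temperley--Lieb algebra}, arXiv:1503.03396.

\bibitem[ChPo]{ChPo} M.~Chlouveraki, L.~Poulain d'Andecy, \emph{Representation theory of the Yokonuma--Hecke algebra}, Adv. Math. 259 (2014), 134--172.

\bibitem[ER]{ER} J.~Espinoza, S.~Ryom-Hansen, \emph{Cell structures for the Yokonuma--Hecke algebra and the algebra of braids and ties}, arXiv:1506.00715.

\bibitem[GP]{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GJKL]{GJKL} D.~Goundaroulis, J.~Juyumaya, A.~Kontogeorgis, S.~Lambropoulou, \emph{Framization of the Temperley--Lieb algebra}, arXiv:1304.7440.

\bibitem[Hoe]{Hoe} P.~N.~Hoefsmit, \emph{Representations of Hecke algebras of finite groups with BN-pairs of classical type}, Ph.D. thesis, University of British Columbia, 1974.

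\bibitem[JP]{JP} N.~Jacon, L.~Poulain d'Andecy, \emph{An isomorphism theorem for Yokonuma--Hecke algebras and applications to link invariants}, arXiv:1501.06389.

\bibitem[Jo1]{Jo1} V.~F.~R.~Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem[Jo2]{Jo2} V.~F.~R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987), 335--388.

\bibitem[Ju]{Ju} J.~Juyumaya, \emph{Markov trace on the Yokonuma--Hecke algebra}, J. Knot Theory Ramifications 13 (2004), 25--39.

\bibitem[LP]{LP} A.~Lacabanne, L.~Poulain d'Andecy, \emph{Framization of Schur--Weyl duality and Yokonuma--Hecke type algebras}, arXiv:2312.14796.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Character sheaves on disconnected groups, VII}, Represent. Theory 9 (2005), 209--266.

\bibitem[Po]{Po} L.~Poulain d'Andecy, \emph{Invariants for links from classical and affine Yokonuma--Hecke algebras}, arXiv:1602.05429.

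\bibitem[PW]{PW} L.~Poulain d'Andecy, E.~Wagner, \emph{The HOMFLYPT polynomials of sublinks and the Yokonuma--Hecke algebras}, arXiv:1606.00237.

\bibitem[Ro]{Ro} S.~Rostam, \emph{Cyclotomic Yokonuma--Hecke algebras are cyclotomic quiver Hecke algebras}, arXiv:1603.03901.

\bibitem[TL]{TL} H.~N.~V.~Temperley, E.~H.~Lieb, \emph{Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices: some exact results for the `percolation' problem}, Proc. Roy. Soc. London Ser. A 322 (1971), 251--280.

\bibitem[Yo]{Yo} T.~Yokonuma, \emph{Sur la structure des anneaux de Hecke d'un groupe de Chevalley fini}, C. R. Acad. Sci. Paris 264 (1967), 344--347.

\end{thebibliography}

\end{document}
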